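\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
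\DeclareMathOperator{\diag}{diag}

\title{Gelfand subgroups of compact $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20G25, 43A90}

\begin{document}

\begin{abstract}
Let $\Oo$ be the ring of integers of a finite extension of $\Qp$ and let $d\geq 8$. We classify, up to finite index and abelian factors, the closed subgroups $M$ for which $(\GL_d(\Oo),M)$ is a Gelfand pair. The homogeneous spaces that occur are the Grassmannians, two families attached to quadratic field extensions, and four symplectic exceptions. For odd $p$ the pair $(\GL_d(\Oo),\GSp_d(\Oo))$ is a Gelfand pair exactly when $d\leq 14$; for $p=2$ the four symplectic cases are left undecided. In particular, over $\Zp$ and for $d\geq 15$ only the Grassmannians remain, and we deduce a corresponding statement for the groups $\GL_d(\mathbb{Z}/p^k)$ which is uniform in $k$. The main tool is a condition on coadjoint orbits, which we prove for every Gelfand pair of compact $p$-adic analytic groups.
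\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Qp$ with ring of integers $\Oo$, and put $K=\GL_d(\Oo)$. A closed subgroup $M\subseteq K$ is a \emph{Gelfand subgroup} if the $M$-fixed vectors in any irreducible representation of $K$ form a space of dimension at most one. The basic example is the group
\begin{equation}\label{Pn}
P_n=\begin{pmatrix}\GL_n(\Oo)&\Mat_{n\times(d-n)}(\Oo)\\ 0&\GL_{d-n}(\Oo)\end{pmatrix},\qquad 0<n<d,
\end{equation}
for which $K/P_n$ is the Grassmannian of $n$-dimensional subspaces of $F^d$ (see \cite{Hi} and \cite{BO}). Harmonic analysis on this space runs parallel to that on the real and complex Grassmannians. The spherical functions in all three cases are limits of one family of $q$-orthogonal polynomials \cite{O}, and Onn and Stokman \cite{OS} obtained the dimensions of the spherical representations from a single product formula. In this paper we determine which other homogeneous spaces of $K$ are multiplicity free.

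Over the complex numbers and over finite fields such classifications have long been available. Kr\"amer \cite{Kr} listed the connected Gelfand subgroups of the compact simple Lie groups, and Inglis, Liebeck and Saxl \cite{ILS} listed the primitive multiplicity free permutation representations of the finite linear groups of degree $d\geq 8$. For $\GL_d(\Oo)$, whose character table is unknown, there are individual multiplicity one theorems (see e.g. \cite{BO}, \cite{PS} and \cite{GuS}) and there are multiplicity bounds for symmetric pairs \cite{AA}, but we know of no classification. Zhang \cite{Z} has recently studied the compact open Gelfand subgroups of the \emph{noncompact} reductive $p$-adic groups. That condition is much more restrictive, since it forces transitivity on the full flag variety.

We show that for $d\geq 8$ a Gelfand subgroup of infinite index which contains the centre agrees, up to finite index and an abelian factor, with one of the groups
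\begin{equation}\label{list}
P_n,\qquad \GL_d(\Oo_0),\qquad \Un_d(\Oo_0),\qquad \GSp_d(\Oo)\quad (d=8,10,12,14).
\end{equation}
Here $\Oo_0$ is the ring of integers of a subfield $F_0$ with $[F:F_0]=2$, and $F/F_0$ is unramified in the unitary case. Conversely, all groups in \eqref{list} are Gelfand subgroups, where for the last four we assume $p\neq 2$. Thus for $F=\Qp$ and $d\geq 15$ there is nothing beyond the Grassmannians. For such $d$ they are therefore the only source, up to abelian factors, of a theory of spherical functions for the maximal compact subgroups of $\GL_d$ that is valid over all local fields.

The symplectic case is unexpected. The symplectic group gives a Gelfand pair in every rank inside $\Un(d)$, inside $\GL_d$ over a finite field \cite{BKS}, and inside $\GL_d(F)$ \cite{HR}. Over $\Oo$, with $p$ odd, we find that $\Sp_d(\Oo)$ is a Gelfand subgroup exactly for $d\leq 6$, and $\GSp_d(\Oo)$ exactly for $d\leq 14$. Both bounds come from one fact: a unimodular symplectic lattice with a self-adjoint operator can be absolutely indecomposable in rank eight, but not in smaller rank.

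Our starting point is the identity
\begin{equation}\label{OCintro}
K\xi\cap\mm^\perp=M\xi,\qquad \xi\in\mm^\perp,
\end{equation}
where $\mm^\perp$ is the annihilator of the Lie algebra of $M$ in the coadjoint representation. We prove it for every Gelfand pair of compact $p$-adic analytic groups. For real Lie groups, conditions of this kind go back to Guillemin and Sternberg \cite{GS} and to Benson, Jenkins, Lipsman and Ratcliff \cite{BJLR}. Howe's orbit method \cite{Ho} describes the representations of sufficiently small open subgroups of $K$, whereas \eqref{OCintro} concerns orbits of $K$ itself. We prove it by a direct computation in the Hecke algebra. The classification then becomes a problem about lattices.

In Section \ref{statements} we state the results. In Section \ref{orbit} we prove \eqref{OCintro} and draw some first consequences. Section \ref{symmetric} treats the symmetric pairs in \eqref{list}. The classification is carried out in Section \ref{irreducible} for irreducible subgroups and in Section \ref{reducible} for reducible ones. In Section \ref{finite} we pass to open subgroups, and hence to the finite groups $\GL_d(\mathbb{Z}/p^k)$.

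\medskip
\noindent
{\bf Notations and conventions.} Representations are continuous and over $\mathbb{C}$. We write $\varpi$ for a uniformizer of $F$, $\kappa$ for the residue field, and $f=[F:\Qp]$. We put $V=F^d$, $\Lambda=\Oo^d$ and $\Lambda_\kappa=\Lambda/\varpi\Lambda$, and $Z=\Oo^\times$ denotes the centre of $K$. Closed subgroups of $K$ are analytic groups over $\Qp$, and their Lie algebras are $\Qp$-subalgebras of $\End_F(V)$; see \cite{DDMS} for this theory. If $[F:F_0]=2$, a bar denotes Galois conjugation and $\Un_d(\Oo_0)=\{g\in K\mid {}^t\bar g\,g=1\}$. The groups $\Sp_d(\Oo)$ and $\GSp_d(\Oo)$ consist of the isometries and the similitudes of a unimodular alternating form on $\Lambda$. All such forms are equivalent.

\section{Gelfand subgroups}\label{statements}

In this section we recall the formal properties of Gelfand subgroups and state the main results.

\begin{defi}
A closed subgroup $M$ of a profinite group $G$ is a Gelfand subgroup if $\dim\pi^M\leq 1$ for all irreducible representations $\pi$ of $G$. Equivalently, the Hecke algebra of locally constant $M$-biinvariant functions on $G$ is commutative.
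\end{defi}

We use the following standard facts freely. If $M$ is a Gelfand subgroup of $G$ and $M\subseteq M'\subseteq G$ with $M'$ closed, then $M$ is a Gelfand subgroup of $M'$ and $M'$ is one of $G$. The image of $M$ in a quotient of $G$ is a Gelfand subgroup. A closed subgroup $M$ is a Gelfand subgroup if and only if $MN$ is one for every open normal subgroup $N$. Finally, Gelfand's lemma says that $M$ is a Gelfand subgroup if some continuous anti-automorphism of $G$ preserves every double coset of $M$.

If $M$ is a Gelfand subgroup of $K$ then so is $ZM$, and the two groups have the same commutator subgroup. We therefore classify those containing $Z$. Let $P_n'\subseteq P_n$ be the subgroup in which both diagonal blocks have determinant one. Our main result is the following.

\begin{thm}\label{main}
Let $d\geq 8$ and let $M\supseteq Z$ be a Gelfand subgroup of $K$ which is not open. After conjugation in $K$, one of the following holds.
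\begin{enumerate}
\item[(i)] For some $0<n<d$, the group $M$ lies in $P_n$ and contains an open subgroup of $P_n'$.
\item[(ii)] $M$ is an open subgroup of $Z\GL_d(\Oo_0)$, where $[F:F_0]=2$.
\item[(iii)] $M$ is an open subgroup of $Z\Un_d(\Oo_0)$, where $F/F_0$ is unramified quadratic.
\item[(iv)] $M$ is an open subgroup of $\GSp_d(\Oo)$ and $d\in\{8,10,12,14\}$.
\end{enumerate}
\end{thm}

The subgroup $M$ is not assumed to be algebraic, and $p$ is arbitrary. The next theorem supplies the converse.

\begin{thm}\label{converse}
\begin{enumerate}
\item[(a)] The groups $P_n$ and $\GL_d(\Oo_0)$, and for unramified $F/F_0$ the group $\Un_d(\Oo_0)$, are Gelfand subgroups of $K$.
\item[(b)] If $p$ is odd, then $\Sp_d(\Oo)$ is a Gelfand subgroup for even $d\leq 6$, and $\GSp_d(\Oo)$ is one for even $d\leq 14$.
\item[(c)] For any $p$, the group $\Sp_d(\Oo)$ is not a Gelfand subgroup if $d\geq 8$, and $\GSp_d(\Oo)$ is not one if $d\geq 16$.
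\end{enumerate}
\end{thm}

The case of $P_n$ is known \cite{Hi,BO}. The other two groups in (a) are analogues of Gow's finite examples \cite{Go}.

\begin{rema}
The two theorems determine the maximal members among the non-open Gelfand subgroups containing $Z$ for all $d\geq 8$ and all $p$, with one exception: we do not decide whether $\GSp_d(\Oo)$ is a Gelfand subgroup when $p=2$ and $d\in\{8,10,12,14\}$.
\end{rema}

Over $\Zp$ we can also describe the open Gelfand subgroups. Let $K_s$ be the kernel of reduction modulo $p^s$, with $K_0=K$ and $K_\infty=\{1\}$.

\begin{thm}\label{level}
Let $F=\Qp$ and $d\geq 15$. There is a constant $c=c(p,d)$ with the following property. For every Gelfand subgroup $M\supseteq Z$ of $K$ there are $0<n<d$ and $0\leq\ell\leq\infty$ such that, after conjugation,
\begin{equation}\label{sandwich}
(P_n'\cap K_c)\,(\SL_d(\Zp)\cap K_{\ell+c})\subseteq M\subseteq P_nK_\ell .
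\end{equation}
\end{thm}

The space $K/P_nK_\ell$ is the Grassmannian of free submodules of rank $n$ in $(\mathbb{Z}/p^\ell)^d$. So every multiplicity free permutation action of $\mathrm{PGL}_d(\mathbb{Z}/p^k)$ is obtained from such a Grassmannian by an abelian covering, followed by a covering whose degree is bounded independently of $k$.

\section{The orbit condition}\label{orbit}

In this section we prove \eqref{OCintro} and specialize it to $\GL_d(\Oo)$.

\subsection{Compact $p$-adic analytic groups}

\begin{thm}\label{OC}
Let $G$ be a compact $p$-adic analytic group and $M$ a Gelfand subgroup, with Lie algebras $\mathfrak{g}$ and $\mm$. If two elements of $\mm^\perp\subseteq\mathfrak{g}^*$ lie in the same coadjoint $G$-orbit, then they lie in the same $M$-orbit.
\end{thm}

\begin{proof}
Choose a $G$-stable lattice $L\subseteq\mathfrak{g}$ so small that $[L,L]\subseteq p^2L$, the sets $G_s=\exp(p^sL)$ $(s\geq 0)$ are open normal subgroups, and $\log(M\cap G_0)\subseteq\mm$. The Campbell--Hausdorff formula gives
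\begin{equation}\label{CH}
\log(xy)\equiv\log x+\log y \pmod{p^{2s}L},\qquad x,y\in G_s .
\end{equation}
Suppose that $\xi$ and $\eta=g\xi$ belong to $\mm^\perp$ and that $\eta\notin M\xi$. After scaling, both lie in the dual lattice $L^*$. Put $M'=gMg^{-1}$. The map $M/(M\cap M')\to G/M'$ is an injective immersion of compact analytic manifolds, so it is bi-Lipschitz onto its image. Hence there is a $c$ such that
\begin{equation}\label{Lip}
M\cap G_sM'\subseteq (M\cap G_{s-c})(M\cap M'),\qquad s\geq c.
\end{equation}
Since $M\xi$ is compact, we can fix $r\geq c$ with $\eta\notin M\xi+p^rL^*$.

Let $\psi$ be a character of $\Qp$ with kernel $\Zp$. By \eqref{CH}, each $\zeta\in L^*$ defines a character
\[
\chi_\zeta(x)=\psi\bigl(p^{-4r}\zeta(\log x)\bigr),\qquad x\in G_{2r}.
\]
We work in the convolution algebra of measures on $G$. Let $e_M$ be the normalized Haar measure of $M$, and let $e_\zeta$ be $\chi_\zeta$ times the normalized Haar measure of the smaller group $G_{3r}$. The idempotents $e_\zeta$ and $e_{\zeta'}$ are equal if $\zeta\equiv\zeta'$ modulo $p^rL^*$ and are orthogonal otherwise. Moreover $\delta_xe_\zeta=e_{x\zeta}\delta_x$ for $x\in G$. The sum $e$ of the distinct $e_\zeta$ with $\zeta\in M\xi$ therefore commutes with $e_M$, and it satisfies $e_\xi e=e_\xi$ and $ee_\eta=0$. Consider the elements
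\[
h=ee_M,\qquad \varphi=e_Me_\eta\delta_ge_M=e_M\delta_ge_\xi e_M
\]
of the Hecke algebra. Then $\varphi h=\varphi$ and $h\varphi=0$. To reach a contradiction it suffices to show that $\varphi\neq0$.

The density of $\varphi$ at $g$ is a positive multiple of the integral of $\chi_\eta(mm')$ over the nonempty open set of pairs $(m,m')\in M\times M'$ with $mm'\in G_{3r}$. For such a pair, \eqref{Lip} gives $m=xu$ with $x\in M\cap G_{2r}$ and $u\in M\cap M'$. Then $um'=x^{-1}mm'$ lies in $M'\cap G_{2r}$. As $\eta$ annihilates the Lie algebras of both $M$ and $M'$, we get $\chi_\eta(mm')=\chi_\eta(x)\chi_\eta(um')=1$. So the integral is positive.
\end{proof}

\subsection{First consequences for $\GL_d(\Oo)$}

We identify $\End_F(V)$ with its $\Qp$-dual by the pairing $\Tr_{F/\Qp}\tr(XY)$. For a Gelfand subgroup $M\subseteq K$, Theorem \ref{OC} then says that \emph{$K$-conjugate matrices in $\mm^\perp$ are $M$-conjugate}. We call this the orbit condition. If $M\supseteq Z$, then $\mm^\perp$ consists of traceless matrices.

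\begin{lem}\label{squarezero}
Matrices of square zero with the same elementary divisors are $K$-conjugate.
\end{lem}

\begin{proof}
If $\xi^2=0$, write $\Lambda=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ with $\Lambda_1=\Lambda\cap\im\xi$ and $\Lambda_1\oplus\Lambda_2=\Lambda\cap\ker\xi$. The only nonzero block of $\xi$ maps $F\Lambda_3$ to $F\Lambda_1$. Suitable bases of $\Lambda_1$ and $\Lambda_3$ bring it to Smith normal form.
\end{proof}

\begin{lem}\label{dimension}
If $M\supseteq Z$ is a Gelfand subgroup, then $\dim_{\Qp}(\mm/F)\geq fd(d-1)/2$.
\end{lem}

\begin{proof}
The characteristic polynomial defines a $\Qp$-polynomial map $\mm^\perp\to F^{d-1}$. Its fibre through a point of maximal rank contains a submanifold of dimension at least $fd^2-\dim\mm-f(d-1)$. The fibre meets finitely many conjugacy classes under $\GL_d(F)$, hence countably many under $K$. By the orbit condition it is a countable union of $M$-orbits, and these are compact submanifolds of dimension at most $\dim\mm-f$. Baire's theorem gives $\dim\mm-f\geq fd^2-\dim\mm-f(d-1)$, as required.
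\end{proof}

The last lemma of this section uses only the residue field.

\begin{lem}\label{residue}
Let $d\geq 4$ and let $M$ be a Gelfand subgroup of $K$.
\begin{enumerate}
\item[(a)] There is no linear or semilinear operator $y\neq 0$ on $\Lambda_\kappa$ such that $y^2=0$ and $M$ normalizes $\kappa y$.
\item[(b)] A two-dimensional unital subalgebra of $\End_\kappa(\Lambda_\kappa)$ normalized by $M$ is a field.
\end{enumerate}
\end{lem}

\begin{proof}
The permutation representations of $K$ on the lines and on the planes of $\Lambda_\kappa$ have length two and three respectively. So $M$ has at most two orbits on lines and at most three on planes.

(a) If $\im y\neq\ker y$, this invariant flag gives at least three orbits on lines. Otherwise $W=\im y$ has dimension $d/2\geq 2$, and there are four nonempty invariant sets of planes: those inside $W$, those meeting $W$ trivially, and those meeting $W$ in a line, the last kind divided into $y$-stable planes and the rest.

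(b) The algebra is reduced by (a). If it is $\kappa\times\kappa$, then $M$ permutes its two eigenspaces. If their dimensions differ, there are at least three orbits on lines. If not, the unordered pair of dimensions in which a plane meets them is an invariant taking the four values $\{2,0\}$, $\{1,1\}$, $\{1,0\}$, $\{0,0\}$.
\end{proof}

\section{Symmetric pairs}\label{symmetric}

In this section we prove Theorem \ref{converse}. The positive statements use the following form of Gelfand's lemma.

\begin{lem}\label{trick}
Let $\iota$ be a continuous involutive anti-automorphism of $K$, let $C\subseteq Z$ be a closed subgroup fixed pointwise by $\iota$, and put $H=\{h\in K\mid \iota(h)h\in C\}$. Suppose that every $x=\iota(g)g$ $(g\in K)$ can be written as $\mu\,\iota(k)k$ with $\mu\in C$ and with $k\in K$ commuting with $x$. Then $H$ is a Gelfand subgroup.
\end{lem}

\begin{proof}
The group $H$ is $\iota$-stable and contains $gk^{-1}$. Since $\iota(k)=\mu^{-1}xk^{-1}$ commutes with $k$, it also contains $\iota(k)k^{-1}$. Hence $H\iota(g)H=H\iota(k)H=HkH=HgH$.
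\end{proof}

\subsection{Quadratic extensions}

\begin{proof}[Proof of Theorem \ref{converse}(a)]
Let $F/F_0$ be unramified. Apply Lemma \ref{trick} with $C=\{1\}$ and with $\iota(g)=\bar g^{-1}$, respectively $\iota(g)={}^t\bar g$. The commutative ring $R=\Oo[x]$ is stable under the semilinear involution $\sigma(y)=\bar y$, respectively $\sigma(y)={}^t\bar y$. Thus $R=R^\sigma\otimes_{\Oo_0}\Oo$ is an \'etale quadratic extension of $R^\sigma$, which is a product of complete local rings with finite residue fields. In the first case $x\sigma(x)=1$, and Hilbert's Theorem 90 gives $x=\sigma(k)^{-1}k$ with $k\in R^\times$. In the second case $x\in R^\sigma$, and $x=\sigma(k)k$ because the norm is surjective on units.

If $F/F_0$ is ramified, then $\Oo=\Oo_0\oplus\varpi\Oo_0$, so every double coset of $\GL_d(\Oo_0)$ contains a matrix $g=1+\varpi X$ with $X\in\Mat_d(\Oo_0)$. For this matrix $\bar gg\in\GL_d(\Oo_0)$. Hence $g\mapsto\bar g^{-1}$ preserves all double cosets.
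\end{proof}

\subsection{Symplectic groups: small rank}

If an operator $x$ is self-adjoint for an alternating form $\omega$, then each of the forms $\omega(\cdot,x^j\cdot)$ is alternating. In particular
\begin{equation}\label{isotropic}
\omega(x^iv,x^jv)=0\qquad\text{for all }v\text{ and all }i,j\geq 0.
\end{equation}

\begin{lem}\label{small}
Let $\omega$ be a unimodular alternating form on $\Lambda\neq0$ and let $x\in\End_\Oo(\Lambda)$ be self-adjoint. If the commutant of $x$ in $\End_\Oo(\Lambda)$ is a local ring with residue field $\kappa$, then $d\geq 8$.
\end{lem}

\begin{proof}
Suppose that $d\leq 6$. The operator $x$ is not scalar. Subtracting a scalar and dividing by a power of $\varpi$ does not change the commutant, so we may assume that $x$ is not scalar modulo $\varpi$. After subtracting another scalar, $x$ lies in the radical of its commutant. It is then nilpotent on $\Lambda_\kappa$, of some order $m\geq 2$.

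Choose $v,w\in\Lambda$ such that $\omega(v,x^{m-1}w)$ is a unit. The matrix $(\omega(x^iv,x^jw))_{0\leq i,j<m}$ is anti-triangular modulo $\varpi$, with units on the antidiagonal. By \eqref{isotropic}, the vectors $x^iv,x^iw$ $(0\leq i<m)$ span a unimodular sublattice $U$ of rank $2m$. So $\Lambda=U\oplus U^\perp$, with $U^\perp$ of rank $0$ or $2$. Bring the map $\Oo v+\Oo w\to\Lambda/U\simeq U^\perp$ induced by $x^m$ to Smith normal form. Changing the basis $v,w$ does not affect $U$, so we may assume that
\[
x^mv\in U+\Oo v',\qquad x^mw\in U+\Oo w'
\]
for a basis $v',w'$ of $U^\perp$ (put $v'=w'=0$ if $U^\perp=0$).

Let $N$ be the span of $v,xv,\ldots,x^{m-1}v,v'$, and define $N'$ in the same way from $w$ and $w'$. Then $\Lambda=N\oplus N'$, and both summands are Lagrangian. We have $\omega(x^iv,v')=0$ for $0\leq i\leq m$. Together with \eqref{isotropic} this gives $xN\subseteq N^\perp=N$, and likewise $xN'\subseteq N'$. The projection onto $N$ is thus a nontrivial idempotent commuting with $x$, a contradiction.
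\end{proof}

The next proof reduces modulo the radical of an endomorphism ring, as in the theory of forms in additive categories \cite{QSS}.

\begin{proof}[Proof of Theorem \ref{converse}(b)]
Let $*$ be the adjoint for $\omega$, let $x=g^*g$ with $g\in K$, and let $\mathcal{E}$ be the commutant of $x$ in $\End_\Oo(\Lambda)$. This ring is $*$-stable. By Lemma \ref{trick} it suffices to solve $x=\mu k^*k$ with $k\in\mathcal{E}^\times$ and $\mu\in\Oo^\times$, where $\mu=1$ is required if $d\leq6$. It is enough to do so modulo the radical $\mathcal{J}$ of $\mathcal{E}$. Indeed, as $p$ is odd, the binomial series gives every self-adjoint element of $1+\mathcal{J}$ a self-adjoint square root.

The algebra with involution $\mathcal{E}/\mathcal{J}$ is a product of factors of four kinds: a pair of simple algebras interchanged by $*$, or a matrix algebra over a finite extension $\kappa'$ of $\kappa$ with the adjoint involution of a Hermitian, an alternating or a symmetric form. In a factor of the first three kinds every self-adjoint unit has the form $k^*k$. This is clear for the first kind, and for the next two it expresses the uniqueness of nondegenerate Hermitian and alternating forms over a finite field.

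In each factor of the last kind choose an orthogonal basis, and consider the projections onto the basis vectors. All these projections lift to pairwise orthogonal self-adjoint idempotents of $\mathcal{E}$: one takes self-adjoint lifts in successive corner rings and iterates $z\mapsto 3z^2-2z^3$. Let $e$ be one of the lifts. Then $e\Lambda$ is unimodular, and the commutant $e\mathcal{E}e$ of $x$ on $e\Lambda$ is local, with $*$ acting trivially on its residue field $\kappa'$.

Take a self-adjoint lift $z\in e\mathcal{E}e$ of a generator of $\kappa'$. By Hensel's lemma, $\Oo[z]$ contains the unramified extension $\Oo'$ of $\Oo$ with residue field $\kappa'$. Since $\Oo'$ acts by self-adjoint operators, we have $\omega=\Tr_{\Oo'/\Oo}\omega'$ on $e\Lambda$ for a unimodular alternating $\Oo'$-bilinear form $\omega'$. The operator $x$ is $\Oo'$-linear and self-adjoint for $\omega'$. Its commutant over $\Oo'$ is an order between $\Oo'$ and $e\mathcal{E}e$, so it is local with residue field $\kappa'$. Lemma \ref{small}, applied over $\Oo'$, gives
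\[
\operatorname{rank}_\Oo e\Lambda\geq 8\,[\kappa':\kappa].
\]
If $d\leq 6$, there is consequently no factor of the last kind, and we take $\mu=1$. If $d\leq 14$, there is at most one such factor and it equals $\kappa$. In that case we let $\mu$ lift the component of $x$ in this factor.
\end{proof}

\subsection{Symplectic groups: large rank}

The bound in Lemma \ref{small} is attained by the following example.

\begin{lem}\label{eight}
There exist a lattice $\Lambda_0$ of rank eight, a unimodular alternating form $\omega_0$ on it and a nilpotent self-adjoint operator $A$, such that every similitude in $\GL(\Lambda_0)$ commuting with $A$ has a square multiplier.
\end{lem}

\begin{proof}
Let $Y$ be the exterior algebra over $\Oo$ on two generators $y_1,y_2$, and let $B_i$ be left multiplication by $y_i$. Define an alternating form on $Y$ by $\omega_Y(1,y_1y_2)=\omega_Y(y_1,y_2)=1$, the remaining pairs of basis vectors being orthogonal. One checks that $\omega_Y(y,B_iy)=0$ for all $y$, so $B_1$ and $B_2$ are self-adjoint. Put $\varrho=4\varpi$ and, on $\Lambda_0=Y\oplus Y$,
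\[
S=\begin{pmatrix}0&1\\1&\varrho B_1\end{pmatrix},\qquad
A=\begin{pmatrix}0&\varrho^2B_2\\1&\varrho B_1\end{pmatrix},\qquad\text{so that}\qquad
SA=\begin{pmatrix}1&\varrho B_1\\ \varrho B_1&\varrho^2B_2\end{pmatrix}.
\]
Both $S$ and $SA$ are self-adjoint for $\omega_Y\oplus\omega_Y$. Hence $\omega_0=(\omega_Y\oplus\omega_Y)(\cdot,S\,\cdot)$ is unimodular and alternating, and $A$ is self-adjoint for it. The operator $A$ is nilpotent because the $B_i$ raise degrees.

The matrix $k=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ commutes with $A$ if and only if
\begin{gather*}
\beta=\varrho^2B_2\gamma,\qquad \delta=\alpha+\varrho B_1\gamma,\\
B_2\delta=\alpha B_2+\varrho B_2\gamma B_1,\qquad B_1\delta+\varrho B_2\gamma=\delta B_1+\varrho\gamma B_2 .
\end{gather*}
If $k$ is integral, then modulo $\varrho$ we have $\beta\equiv0$ and $\delta\equiv\alpha$, and $\alpha$ commutes with $B_1$ and $B_2$. Thus $\alpha(y_1y_2)\equiv s\,y_1y_2$, where $s$ is the constant term of $\alpha(1)$. If $k\in\GL(\Lambda_0)$ is a similitude with multiplier $\mu$, then
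\[
\mu=\omega_0\bigl(k(1,0),k(0,y_1y_2)\bigr)\equiv\omega_Y\bigl(\alpha(1),\alpha(y_1y_2)\bigr)\equiv s^2\pmod{4\varpi}.
\]
So $\mu$ is a square by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(c)]
Fix a non-square $a\in\Oo^\times$. For $d\geq 16$ write $\Lambda=\Lambda_0\oplus\Lambda_0\oplus\Lambda_1$ and $\omega=\omega_0\oplus\omega_0\oplus\omega_1$, and put
\[
\omega'=\omega_0\oplus a\omega_0\oplus\omega_1,\qquad \xi=(A+1)\oplus(A-1)\oplus 0.
\]
Choose $g\in K$ with $\omega'=\omega(g\,\cdot,g\,\cdot)$. As $\xi$ is traceless and self-adjoint for both forms, $\xi$ and $g\xi g^{-1}$ annihilate the Lie algebra of $\GSp_d(\Oo)$. If this were a Gelfand subgroup, it would contain an element $m$, with multiplier $\mu$ say, such that $k=m^{-1}g$ commutes with $\xi$. The three blocks of $\xi$ have disjoint spectra, so $k$ preserves them. On the first two it has multipliers $\mu^{-1}$ and $a\mu^{-1}$. Both are squares by Lemma \ref{eight}, which is impossible.

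For $\Sp_d(\Oo)$ and $d\geq 8$, the same argument with $\omega=\omega_0\oplus\omega_1$, $\omega'=a\omega_0\oplus\omega_1$ and $\xi=A\oplus 1$ shows that $a$ would be a square.
\end{proof}

\section{Irreducible Gelfand subgroups}\label{irreducible}

In this section $M\supseteq Z$ is a Gelfand subgroup which is not open and which acts irreducibly on $V$. We prove that one of the cases (ii)--(iv) of Theorem \ref{main} holds when $d\geq 8$.

\subsection{The Lie algebra}

We need the following proposition for all $d\geq 2$, since it is applied to diagonal blocks in Section \ref{reducible}.

\begin{prop}\label{types}
Let $d\geq2$. One of the following holds.
\begin{enumerate}
\item[(O)] $M$ consists of similitudes of a nondegenerate symmetric bilinear form.
\item[(S)] $d\geq 4$, the group $M$ consists of similitudes of a nondegenerate alternating form $\omega$, and $\mm=F\oplus\mathfrak{sp}(\omega)$.
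\item[(E)] $M$ normalizes a quadratic \'etale algebra $E\subseteq\End_F(V)$ over which $V$ is free, and $\mm\subseteq\End_E(V)$.
\item[(G)] $\mm=F\oplus\fs$, where $\fs$ is a form of $\fsl_d(F)$ over a subfield $F_0$ with $\Qp\subseteq F_0\subsetneq F$. If $d\geq 3$, then $[F:F_0]=2$.
\end{enumerate}
In the cases \textup{(O)}, \textup{(E)} and \textup{(G)}, the space $\mm^\perp$ contains a matrix with $d$ distinct eigenvalues.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the associative $F$-algebra generated by $\mm$. It is normalized by the irreducible group $M$, so it is semisimple and $M$ permutes its simple factors transitively. Over an algebraic closure, $V$ is therefore a sum of $r$ inequivalent simple $\mathcal{A}$-modules of equal dimension, each occurring with the same multiplicity $h$. By Lemma \ref{dimension},
\[
\frac{d^2}{rh^2}=\dim_F\mathcal{A}\geq\frac{d(d-1)}2+1>\frac{d^2}{3}.
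\]
So $h=1$ and $r\leq2$. If $r=2$, then (E) holds with $E$ the centre of $\mathcal{A}$.

Let $r=1$ and put $\fs=\mm\cap\fsl_d(F)$, so that $\mm=F\oplus\fs$. The $F$-span $F\fs$ is an absolutely irreducible, hence semisimple, subalgebra of $\fsl_d(F)$ of dimension at least $d(d-1)/2$. Over an algebraically closed field the only such subalgebras are $\fsl_d$, $\mathfrak{so}_d$ and $\mathfrak{sp}_d$. Indeed, a non-simple one lies in $\fsl_a\oplus\fsl_b$ with $ab=d$ and $a,b\geq2$, which forces $a=b=2$; for simple ones the claim is read off from the list in \cite{AVE} of irreducible representations whose dimension does not exceed that of the algebra. In the orthogonal and symplectic cases the invariant form is unique up to a scalar. It is thus defined over $F$, and $M$ acts by similitudes. The orthogonal case is (O).

In the two other cases $F\fs$ is absolutely simple, and it is spanned by any nonzero ideal of $\fs$. So $\fs$ has no nonzero solvable ideal and no two commuting nonzero ideals, that is, $\fs$ is simple. Let $F_0$ be its centroid. The surjection $\fs\otimes_{\Qp}F\to F\fs$ is the projection onto a simple factor. It determines an embedding $F_0\subseteq F$ for which $\fs\otimes_{F_0}F=F\fs$. Lemma \ref{dimension} now gives
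\[
[F:F_0]\leq \frac{2\dim_F F\fs}{d(d-1)}.
\]
For $\mathfrak{sp}_d$ with $d\geq4$ the right side is less than two, and we obtain (S). For $\fsl_d$ it equals $2(d+1)/d$, and $F_0\neq F$ because $M$ is not open. This is (G).

For the last assertion in case (O), take a traceless matrix which is diagonal in an orthogonal basis and has distinct eigenvalues. In case (E), all $E$-antilinear operators have trace zero and therefore lie in $\mm^\perp$. Among them is $(z_i)\mapsto(t_i\bar z_i)$ on $E^{d/2}$, where the bar is the conjugation of $E/F$ and $t_i\in F$; its eigenvalues are $\pm t_i$. In case (G), fix $\epsilon\in F^\times$ with $\Tr_{F/F_0}\epsilon=0$. The trace form takes values in $F_0$ on $\fs$, so
\begin{equation}\label{eps}
\epsilon\fs\subseteq\mm^\perp ,
\end{equation}
and $\epsilon\fs$ is Zariski dense in $\fsl_d(F)$.
\end{proof}

If $[F:F_0]=2$, the form $\fs$ in (G) is the fixed algebra of a semilinear involution of $\fsl_d(F)$. So either $\fs=\mathfrak{su}(b)$ for a nondegenerate Hermitian form $b$, and $M$ consists of similitudes of $b$, or $\fs$ is the traceless commutant of a semilinear bijection $J$ of $V$ with $J^2\in F_0^\times$, and $M$ normalizes $FJ$. We call these the unitary case and the inner case. So far nothing is known about the position of $\Lambda$ relative to any of these structures.

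\subsection{Groups of similitudes}

\begin{lem}\label{orthogonal}
Let $d\geq 8$. Case \textup{(O)} does not occur, and neither does the unitary case with $F/F_0$ ramified.
\end{lem}

\begin{proof}
Let $b$ be the symmetric or Hermitian form. Anisotropic forms over $F$ have dimension at most four, so there is a totally isotropic plane, with basis $v,w$ say. For a unit $u$ (taken from $\Oo_0$ in the Hermitian case) put
\[
\xi_u(x)=b(x,v)v+up^N b(x,w)w .
\]
This operator is self-adjoint and has square zero, so it lies in $\mm^\perp$. It has rank two and $\bigwedge^2\xi_u=u\bigwedge^2\xi_1$. For large $N$ its norm does not depend on $u$, and hence neither do its elementary divisors. By Lemma \ref{squarezero} and the orbit condition, all $\xi_u$ are conjugate under similitudes.

The binary form $b(\xi_u\cdot,\cdot)$ on $V/\ker\xi_u$ has discriminant $up^N$, modulo squares or modulo norms respectively. Conjugation by a similitude multiplies this form by a scalar and so preserves the discriminant. This is a contradiction, since there is a non-square unit in $\Oo$ and, for ramified $F/F_0$, a unit in $\Oo_0$ which is not a norm.
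\end{proof}

\begin{lem}\label{unimodular}
In case \textup{(S)}, and in the unitary case with $F/F_0$ unramified, a multiple of the form is unimodular on $\Lambda$.
\end{lem}

\begin{proof}
The lattice $\Lambda$ is an orthogonal sum of sublattices $\Lambda_i$, of rank two in the alternating case and of rank one in the Hermitian case (see \cite{J} for the latter). Let $\xi$ act on the $\Lambda_i$ by distinct scalars $t_i\in\Qp$ with sum zero. Then $\xi\in\mm^\perp$, and interchanging $t_i$ and $t_j$ gives a $K$-conjugate element of $\mm^\perp$. So some element of $M$ maps $\Lambda_i$ onto $\Lambda_j$. Its multiplier is a unit, and thus the values of the form generate the same ideal on $\Lambda_i$ and on $\Lambda_j$.
\end{proof}

In case (S), Lemma \ref{unimodular} and Theorem \ref{converse}(c) yield case (iv) of Theorem \ref{main}. In the unramified unitary case all units of $\Oo_0$ are norms. So $\Lambda$ has an orthonormal basis, and the similitudes in $K$ form the group $Z\Un_d(\Oo_0)$. This is case (iii).

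\subsection{Quadratic and quaternion algebras}

\begin{lem}
Case \textup{(E)} does not occur if $d\geq 8$.
\end{lem}

\begin{proof}
The order $R=E\cap\End_\Oo(\Lambda)$ is normalized by $M$, and $R/\varpi R$ acts faithfully on $\Lambda_\kappa$. By Lemma \ref{residue}(b) it is a field $\kappa_2$. Hence $E/F$ is an unramified field extension, $R$ is its ring of integers, and $\Lambda\simeq R^{d/2}$. In this proof a bar denotes the conjugation of $E/F$.

Fix $a\in R$ whose residue does not lie in $\kappa$, and define an antilinear operator on $R^2$ by $\xi_a(z_1,z_2)=(\bar z_2,\varpi a\bar z_1)$. Then $\varpi^{-1}\xi_a^2=\diag(\bar a,a)$, and coordinatewise conjugation carries $\xi_a$ to $\xi_{\bar a}$. Therefore
\[
\xi=\xi_a\oplus\xi_a\oplus0,\qquad \eta=\xi_a\oplus\xi_{\bar a}\oplus 0
\]
are $K$-conjugate elements of $\mm^\perp$. The operator $\varpi^{-1}\xi^2$ acts on $\xi\Lambda_\kappa$ as an element of $\kappa_2$, while $\varpi^{-1}\eta^2$ has two distinct eigenvalues on the $\kappa_2$-space $\eta\Lambda_\kappa$. Since $M$ normalizes $\kappa_2$, this contradicts the orbit condition.
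\end{proof}

\begin{lem}
If $d\geq 8$, then in the inner case $\fs=\fsl_d(F_0)$ for a suitable basis of $\Lambda$.
\end{lem}

\begin{proof}
Consider the quaternion algebra $D=F\oplus FJ\subseteq\End_{F_0}(V)$ and its order $R=\{x\in D\mid x\Lambda\subseteq\Lambda\}$. Both are normalized by $M$. As $R\cap F=\Oo$, we can write $R=\Oo\oplus\Oo y$ with $y=\alpha+\beta J$.

Suppose first that $F/F_0$ is unramified. There is a $\zeta\in\Oo$ with $\zeta-\bar\zeta$ a unit, and $\zeta y-y\zeta=(\zeta-\bar\zeta)\beta J$. So we may take $y=\beta J$. Then $M$ normalizes $\Oo y=R\cap FJ$, we have $y^2\in\Oo_0$, and $y$ is nonzero on $\Lambda_\kappa$ because $\varpi^{-1}y\notin R$. By Lemma \ref{residue}(a), $y^2$ is a unit, hence a norm. We rescale $y$ so that $y^2=1$. By Galois descent, $\Lambda$ has a basis of $y$-fixed vectors, as required.

Now let $F/F_0$ be ramified, and let $\varpi_0$ be a uniformizer of $F_0$. We have
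\begin{equation}\label{comm}
y\varpi=\bar\varpi y+\delta,\qquad \delta=\alpha(\varpi-\bar\varpi)\in R\cap F=\Oo .
\end{equation}
If $\delta$ is a unit, then $\varpi$ has a nonzero nilpotent image in any simple quotient of the four-dimensional algebra $R/\varpi_0R$. So this algebra is $\Mat_2(\kappa)$, and $R\simeq\Mat_2(\Oo_0)$ by lifting idempotents. Then $\Lambda$ is a sum of $d$ copies of the standard $R$-module, which is free of rank one over $\Oo$. Choosing the same generator in each copy gives a basis of $\Lambda$ in which the commutant of $D$ is $\Mat_d(F_0)$.

It remains to exclude $\delta\in\varpi\Oo$. In that case \eqref{comm} shows that $\varpi R$ is a two-sided ideal, and the two-dimensional algebra $R/\varpi R$ acts faithfully and $\kappa$-linearly on $\Lambda_\kappa$. By Lemma \ref{residue}(b) it is a field $\kappa_2$. Hence $D$ is a division algebra with maximal order $R$ and uniformizer $\varpi$, and $\Lambda\simeq R^{d/2}$ as a left $R$-module. The algebra $\fs$ consists of the right multiplications by matrices over $D$ of reduced trace zero. Choose $a\in R$ with residue outside $\kappa$, let $t\in\Oo_0$ be its reduced trace, and put
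\[
\xi=\diag(a,a,-t,0,\ldots,0),\qquad \eta=\diag(a,\varpi^{-1}a\varpi,-t,0,\ldots,0).
\]
These elements of $\fs$ are conjugate under the $\Oo$-linear automorphism $z\mapsto\varpi^{-1}z\varpi$ of the second coordinate. By \eqref{eps} and the orbit condition they are $M$-conjugate. Let $\phi$ be the minimal polynomial over $\kappa$ of the residue of $a$. The kernels of $\phi(\xi)$ and $\phi(\eta)$ on $\Lambda_\kappa$ both consist of the first two coordinates. On this space $\xi$ acts as an element of $\kappa_2$. But $\eta$ does not, since conjugation by $\varpi$ induces the nontrivial automorphism of $\kappa_2/\kappa$. As $M$ normalizes $\kappa_2$, this is a contradiction.
\end{proof}

The normalizer of $\fsl_d(F_0)$ in $\GL_d(F)$ is $F^\times\GL_d(F_0)$, and it meets $K$ in $Z\GL_d(\Oo_0)$. The inner case therefore gives case (ii). This proves Theorem \ref{main} for irreducible $M$.

\section{Reducible Gelfand subgroups}\label{reducible}

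In this section $d\geq 8$, and $M\supseteq Z$ is a Gelfand subgroup which stabilizes a subspace $W$ of dimension $n$, with $0<n<d$. After conjugation we have $M\subseteq P_n$. We show that $M$ contains an open subgroup of $P_n'$, which completes the proof of Theorem \ref{main}.

\subsection{The diagonal blocks}

Let $M_1\subseteq\GL_n(\Oo)$ and $M_2\subseteq\GL_{d-n}(\Oo)$ be the images of $M$. They are Gelfand subgroups containing the scalars. We write $\mm_1$ for the Lie algebra of $M_1$, and $\mm_1^\perp$ for its annihilator in $\End_F(W)$.

\begin{lem}\label{centralizer}
Let $A\in\mm_1^\perp$, let $k\in\GL_n(\Oo)$ commute with $A$, and let $U\subseteq W$ be a subspace of dimension at most $d-n$. Then $kU=mU$ for some $m\in M_1$ commuting with $A$.
\end{lem}

\begin{proof}
Let $M^+\subseteq P_n$ be the full inverse image of $M_1$, which is again a Gelfand subgroup. Choose an $n\times(d-n)$ matrix $B$ with image $U$. For $N\geq0$ the matrices
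\[
\xi=\begin{pmatrix}p^NA&B\\0&0\end{pmatrix},\qquad \eta=\begin{pmatrix}p^NA&kB\\0&0\end{pmatrix}
\]
are $K$-conjugate and annihilate the Lie algebra of $M^+$. So $g\xi=\eta g$ for some $g=\left(\begin{smallmatrix}m&u\\0&m'\end{smallmatrix}\right)\in M^+$. This means that $mA=Am$ and $mB=p^NAu+kBm'$. Letting $N\to\infty$ along a subsequence on which $g$ converges, we obtain $mA=Am$ and $mB=kBm'$.
\end{proof}

\begin{prop}\label{open}
The groups $M_1$ and $M_2$ are open.
\end{prop}

\begin{proof}
By passing to the dual space, it suffices to treat $M_1$. Suppose that it is not open, so that $n\geq 2$. Lemma \ref{centralizer} with $A=0$ shows that $M_1$ is transitive on lines. In particular it is irreducible, and Proposition \ref{types} applies to it.

In the cases (O), (E) and (G), take $A\in\mm_1^\perp$ with distinct eigenvalues, and let $U$ be spanned by a cyclic vector of $A$. An element of $F[A]$ which stabilizes $U$ is a scalar. By Lemma \ref{centralizer}, $M_1$ therefore contains the whole centralizer of $A$ in $\GL_n(\Oo)$. Hence $F[A]\subseteq\mm_1$, and $A$ is orthogonal to $F[A]$. This is impossible because the trace form of the \'etale algebra $F[A]$ is nondegenerate.

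In case (S) the group $M_1$ is not transitive on planes, since some planes are isotropic and some are not. So $d-n=1$ by Lemma \ref{centralizer}. As $n$ is even, $n\geq 8$. By Lemma \ref{unimodular} we may assume that the form is unimodular on $\Oo^n$. Put $R=\Oo[T]/(T^4-\varpi^2)$. The coefficient of $T^3$ in $\det(x,y)$ is a unimodular alternating form on $R^2$, so we can identify $\Oo^n$ with an orthogonal sum $R^2\oplus\Lambda_1$. Apply Lemma \ref{centralizer} to
\[
A=T\oplus 0,\qquad k=\diag(1+T,1)\oplus1,\qquad U=Fv,\quad v=(T^2,\varpi)\in R^2 .
\]
Here $A$ is traceless and self-adjoint, so $A\in\mm_1^\perp$. The resulting element $m\in M_1$ preserves $R^2$ and is $R$-linear there. Its determinant on $R^2$ equals its multiplier $\mu\in\Oo^\times$. Moreover $mv=\lambda kv$ for some $\lambda\in\Oo^\times$.

Each row $(r_1,r_2)$ of the $2\times2$ matrix $m-\lambda k$ satisfies $r_1T^2+r_2\varpi=0$. Reduction modulo $\varpi$ shows that $r_1=\varpi s+T^2s'$ with $s,s'\in R$, and then $r_2=-T^2s-\varpi s'$. Thus $m\equiv\lambda k$ modulo the ideal $(\varpi,T^2)$. Taking determinants gives $\mu=\lambda^2(1+T)$ in $\kappa[T]/(T^2)$, a contradiction.
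\end{proof}

\subsection{End of the classification}

Let $\nn=\operatorname{Hom}_F(V/W,W)$ be the upper right block. It is stable under $M$ and contained in $\mm^\perp$. Let $\fl$ be the image of $\mm$ in $\mathfrak{gl}_n(F)\oplus\mathfrak{gl}_{d-n}(F)$.

\begin{lem}\label{levi}
We have $[\fl,\fl]=\fsl_n(F)\oplus\fsl_{d-n}(F)$.
\end{lem}

\begin{proof}
By Proposition \ref{open}, $[\fl,\fl]$ surjects onto both summands, each of which is zero or simple over $\Qp$. If the lemma fails, Goursat's lemma shows that $2n=d$ and that $[\fl,\fl]$ is the graph of a $\Qp$-automorphism $\theta$ of $\fsl_n(F)$. Then $\fl\subseteq F^2\oplus[\fl,\fl]$, this being the normalizer of the graph.

By Lemma \ref{squarezero} and the orbit condition, $M$ is transitive on the rank one elements of $\nn$ of norm one. So it is transitive on the pairs consisting of a line in $W$ and a hyperplane in $V/W$, and $\fl$ surjects onto the tangent space at every such pair. If $\mathfrak{q}_1,\mathfrak{q}_2\subseteq\fsl_n(F)$ are the stabilizers of the line and the hyperplane, this means that $\mathfrak{q}_1+\theta^{-1}\mathfrak{q}_2=\fsl_n(F)$.

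The map $\theta$ is semilinear for an automorphism of the centroid $F$, so it carries the upper triangular Borel subalgebra $\mathfrak{b}$ to a Borel subalgebra. Choose the pair so that $\mathfrak{q}_1$ and $\theta^{-1}\mathfrak{q}_2$ both contain $\mathfrak{b}$. They are then proper standard parabolic subalgebras, and the $(n,1)$-entry vanishes on their sum. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that $\nn\subseteq\mm$, for then $\mm$ contains the Lie algebra of $P_n'$ by Lemma \ref{levi}. The $[\fl,\fl]$-module $\nn$ is irreducible over $\Qp$, so the alternative is $\mm\cap\nn=0$. In that case $[\mm,\mm]\simeq[\fl,\fl]$ is semisimple, and $W$ and $V/W$ are inequivalent simple modules for it. Let $V=W\oplus W'$ be the isotypic decomposition. It is preserved by $\mm$, which acts on $[\mm,\mm]$ by inner derivations. A rank one operator which kills $W'$ and has image in $W'$ therefore lies in $\mm^\perp$. By Lemma \ref{squarezero} it is $K$-conjugate to an element of $\nn$. It is not $M$-conjugate to one, because $\nn$ is $M$-stable. This contradicts the orbit condition.
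\end{proof}

\section{Gelfand subgroups of finite level}\label{finite}

In this section $F=\Qp$ and $d\geq 15$. We derive Theorem \ref{level} from Theorem \ref{main} by passing to a limit of Gelfand subgroups, a device also used in \cite{Z}. Two lemmas on arbitrary closed subgroups $M\subseteq K$ are needed first. Let $L(M)$ be the $\Zp$-span of $\log(M\cap K_2)$. It is stable under $\Ad(M)$ and has rank at most $d^2$.

\begin{lem}\label{exp}
There is a constant $a=a(p,d)$ such that $\exp(p^aL(M))\subseteq M$ for all closed subgroups $M\subseteq K$.
\end{lem}

\begin{proof}
Put $L=L(M)$, and let $p^a$ be the $p$-part of the order of $\GL_{d^2}(\mathbb{Z}/p^2)$. For $x\in M\cap K_2$, the operator $\Ad(x)^{p^a}$ is trivial on $L/p^2L$. Taking logarithms gives $p^a[\log x,L]\subseteq p^2L$, and so $[p^aL,p^aL]\subseteq p^{2}\cdot p^aL$. By \cite[Chapter 9]{DDMS}, $\exp(p^aL)$ is a uniform group, topologically generated by the exponentials of any basis of $p^aL$. Such a basis can be chosen inside $p^a\log(M\cap K_2)$.
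\end{proof}

\begin{lem}\label{rigid}
Let $0<n<d$ and $s\geq 2$. There are $r$ and $c$ such that every closed subgroup $M\subseteq K$ with $P_n'\cap K_s\subseteq MK_r$ has a conjugate satisfying \eqref{sandwich} for some $\ell$.
\end{lem}

\begin{proof}
By duality we may assume that $n\geq2$. The constants $c_i$ below do not depend on $M$. Since $d>4$, there is a diagonal matrix $t\in P_n'\cap K_s$ for which $1$ and the ratios $t_i/t_j$ $(i\neq j)$ are pairwise distinct. The map $(g,t')\mapsto gt'g^{-1}$, with $t'$ diagonal, is a submersion at $(1,t)$. So if $r$ is large, then after conjugating $M$ by an element of $K_{s+1}$ we may assume that $M$ contains a diagonal matrix $t'$ in a prescribed small neighbourhood of $t$. We still have $P_n'\cap K_s\subseteq MK_{s+1}$.

For $i\neq j$, the projection onto the matrix unit $E_{ij}$ is a polynomial in $\Ad(t')$ with bounded denominators. With Lemma \ref{exp} this gives the following statement.
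\begin{itemize}
\item[$(*)$] If $i\neq j$ and some element of $L(M)$ has an $(i,j)$-entry of valuation $v$, then $p^{v+c_1}E_{ij}\in L(M)$ and $1+p^{v+c_1}\Zp E_{ij}\subseteq M$.
\end{itemize}
Call an off-diagonal position $(i,j)$ lower if $i>n\geq j$, and upper otherwise. For an upper position, $M$ contains an element congruent to $1+p^sE_{ij}$ modulo $p^{s+1}$. So $(*)$ applies to it with $v=s$.

Let $\ell$ be the least valuation of a lower entry of an element of $M$. Then $M\subseteq P_nK_\ell$. If $\ell<\infty$, choose $g\in M$ and a lower position $(i',i)$ where this valuation is attained. The first $n\geq 2$ columns of $g^{-1}$ are independent modulo $p$, so $(g^{-1})_{jj'}$ is a unit for some $j\neq i$ and $j'\leq n$. The position $(i,j)$ is upper, and the $(i',j')$-entry of $p^{s+c_1}gE_{ij}g^{-1}\in L(M)$ has valuation $\ell+s+c_1$. Now apply $(*)$ and take commutators with elementary matrices in the two diagonal blocks. We find that $M$ contains $1+p^{c_2}\Zp E_{ij}$ for all upper positions and $1+p^{\ell+c_2}\Zp E_{ij}$ for all lower positions. This also holds, trivially for the lower positions, if $\ell=\infty$.

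For $u=1+xy$ we have
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
=\begin{pmatrix}1&0\\y/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\begin{pmatrix}1&x/u\\0&1\end{pmatrix}.
\]
So with $c=2c_2$, the group $M$ contains the diagonal matrices in $P_n'\cap K_c$ and in $\SL_d(\Zp)\cap K_{\ell+c}$. The Gauss decomposition of these two groups now gives \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Suppose that for every $i$ there is a Gelfand subgroup $M^{(i)}\supseteq Z$ for which the assertion fails with $c=i$. After passing to a subsequence, there is a closed subgroup $M\supseteq Z$ such that, for each $r$, we have $M^{(i)}K_r=MK_r$ for all large $i$. Every $MK_r$ is a Gelfand subgroup, and hence so is $M$. After conjugation, $M$ contains $P_n'\cap K_s$ for some $n$ and some $s\geq2$. This is clear if $M$ is open. Otherwise it follows from Theorem \ref{main}, whose cases (ii)--(iv) are empty for $F=\Qp$ and $d\geq 15$. Lemma \ref{rigid} now applies to $M^{(i)}$ for all large $i$, with one and the same constant $c$. This is a contradiction.
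\end{proof}

\end{document}
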